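\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\begin{document}
\title{Surface-wave spectrum of a dilute quantum liquid from an exact three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the excitations that an impenetrable wall, rigid or flexible, binds in a Gross-Pitaevskii condensate. We reduce the Bogoliubov-de Gennes equations without approximation to one scalar three-term recurrence. This gives the dispersion relation at every wavenumber $k$, as a continued fraction for the surface phonon and as a convergent series for the ripplon. We prove that a wall of any stiffness binds exactly one mode at each $k>0$, and that no bound mode lies inside the continuum. The algebraic phonon relation that Pikhitsa and Fischer presented as exact is shown to be a strict lower bound on the energy; it overestimates the long-wavelength binding energy by the factor $100/81$. In healing-length units the true branch starts as $\varepsilon=k+(2\pi^2-3)k^5/72$, so it obeys no polynomial equation with algebraic coefficients. It is supersonic at all $k$, and a rigid wall therefore leaves the Landau critical velocity equal to the sound speed $c$. Its binding energy stays below $\Delta=\frac18(\sqrt{17}-3)^2mc^2$, whereas that of the ripplon approaches $\Delta$ from above.
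\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate next to a hard wall is one of the simplest inhomogeneous solutions of the Gross-Pitaevskii equation (GPE). It describes the edge of a gas in a box trap \cite{Gaunt} and serves as a model for confined helium II \cite{PF,Prisk}. The depleted layer at the wall guides waves, which are eigenmodes of the Bogoliubov-de Gennes equations (BdGE) with energies below the bulk spectrum.

Kuznetsov and Turitsyn \cite{KT} showed that a rigid wall removes the snake instability of the dark soliton. Pikhitsa \cite{Pikhitsa92} predicted a surface phonon for a rigid wall and a ripplon for a flexible one, and found their leading long-wavelength behavior. Anglin \cite{Anglin} computed the rigid-wall dispersion curve and observed that it does not lower the critical velocity. Long ripples on domain walls were analyzed in Ref.~\cite{Takahashi}, and the wall branch appears in a recent numerical study of vortex-bound waves \cite{Navon}.

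The closest work is that of Pikhitsa and Fischer \cite{PF}, which builds on Ref.~\cite{Pikhitsa14}. They found the short-wavelength binding energy $\Delta$. They also proposed a solution for all wavenumbers by matrix hypergeometric functions, leading to an algebraic dispersion relation for the phonon. They noticed a small systematic difference from their numerical solution and attributed it to the numerics. As we show in Sec.~\ref{sec:compare}, their reduction interchanges two matrices that do not commute, and the algebraic relation is not exact at any $k>0$.

Here we obtain the exact spectrum. A boundary condition involves only $2\times2$ minors of the two decaying solutions, and all these minors follow from one scalar sequence, Eq.~\eqref{rec}. The resulting dispersion relations are Eq.~\eqref{CF} for the phonon and Eq.~\eqref{ripplon} for the ripplon and for all walls of intermediate stiffness. We also count the modes, derive the first corrections to the limiting laws of both branches, and prove Anglin's observation. Passing to minors is the compound-matrix method of hydrodynamic stability theory \cite{NgReid}, and quantization by a continued fraction is familiar from Leaver's work on black holes \cite{Leaver}.

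\section{Bogoliubov-de Gennes equations}

\subsection{Basic setup}

We measure lengths in units of $\hbar/mc$ and energies in units of $mc^2$, where $m$ is the boson mass. The GPE is then $i\partial_t\psi=-\frac12\nabla^2\psi+(|\psi|^2-1)\psi$, and the condensate in $x\ge0$ is $\psi_0=\tanh x$. We write
\begin{equation}
T=\tanh x,\qquad S=1-T^2,\qquad E=2\varepsilon .
\end{equation}
For an excitation of energy $\varepsilon$ and wavenumber $k>0$ along the wall, the sum $\psi_1$ and difference $\psi_2$ of the Bogoliubov amplitudes obey
\begin{equation}
L_1\psi_1=E\psi_2,\qquad L_2\psi_2=E\psi_1,\qquad L_j=-\partial_x^2+V_j,
\label{BdG}
\end{equation}
with $V_1=k^2+4-6S$ and $V_2=k^2-2S$. These are Eqs.~(2) and (3) of Ref.~\cite{PF}, where $\kappa=k/\sqrt2$. For $\Psi=(\psi_1,\psi_2)$ they read
\begin{equation}
H_E\Psi\equiv(-\partial_x^2+M-SD)\Psi=0,\qquad
M=\begin{pmatrix}k^2+4&-E\\-E&k^2\end{pmatrix},\quad
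D=\begin{pmatrix}6&0\\0&2\end{pmatrix}.
\end{equation}
The eigenvalues of $M$ are
\begin{equation}
\alpha^2=k^2+2-\Omega,\qquad \beta^2=k^2+2+\Omega,\qquad \Omega=\sqrt{4+E^2}.
\end{equation}
The decay rates $\alpha$ and $\beta$ are positive below the bulk spectrum $E_b=2\varepsilon_b=k\sqrt{k^2+4}$. The binding energy is $\delta\varepsilon=\varepsilon_b-\varepsilon$. We shall also use
\begin{equation}
\sigma=\beta+\alpha,\qquad \eta=\beta-\alpha,\qquad \tau=2/\Omega,\qquad \theta=\Omega-2=k^2-\alpha^2,
\end{equation}
so that $\sigma\eta=2\Omega$, $\sigma^2+\eta^2=4k^2+8$ and $\varepsilon^2=\theta+\theta^2/4$.

The functions $\phi_\nu=TS^{\nu/2}$ occur throughout. They satisfy
\begin{equation}
(S^{\nu/2})'=-\nu\phi_\nu,\qquad
\phi_\nu'=[(\nu+1)S-\nu]S^{\nu/2},\qquad
\phi_\nu''=[\nu^2-(\nu+1)(\nu+2)S]\phi_\nu .
\label{phi}
\end{equation}
Integrals and norms refer to $x>0$. With $B$ the Beta function,
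\begin{equation}
\|\phi_\nu\|^2=\tfrac12B(\tfrac32,\nu),\qquad
R_j(\nu)\equiv\frac{\int S^{j+1}\phi_\nu^2}{\int S^{j}\phi_\nu^2}=\frac{2\nu+2j}{2\nu+2j+3}.
\label{moments}
\end{equation}

\subsection{Boundary conditions}

We impose
\begin{equation}
\psi_2(0)=0,\qquad \psi_1'(0)=\gamma\psi_1(0),\qquad 0\le\gamma\le\infty .
\label{bc}
\end{equation}
To linear order the wall is displaced by $-\psi_1(0)$ and feels the excess pressure $\psi_1'(0)$, so $\gamma$ is the stiffness of a massless, elastically held wall. The two cases of Ref.~\cite{PF} are the freely flexible wall, $\gamma=0$ (ripplon, subscript $r$), and the rigid wall, $\gamma=\infty$, where $\psi_1(0)=0$ (surface phonon, subscript $p$).

For real $E$, the operator $H_E$ with conditions \eqref{bc} is self-adjoint and has essential spectrum $[\alpha^2,\infty)$. For $E\ge0$ write $\Psi=fe_\alpha+ge_\beta$ in terms of the unit eigenvectors of $M$,
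\[
e_\alpha=(\sqrt{1-\tau},\sqrt{1+\tau})/\sqrt2,\qquad e_\beta=(\sqrt{1+\tau},-\sqrt{1-\tau})/\sqrt2 .
\]
The quadratic form of $H_E$ is then
\begin{equation}
Q_E=\int\Big\{f'^2+\alpha^2f^2+g'^2+\beta^2g^2-S\big[(4-2\tau)f^2+4\sqrt{1-\tau^2}\,fg+(4+2\tau)g^2\big]\Big\}+\gamma\psi_1(0)^2 ,
\label{Q}
\end{equation}
where the last term is absent for the rigid wall.

\subsection{Number of bound modes}\label{sec:count}

We use two facts about P\"oschl-Teller potentials. First, for $f(0)=0$ and $\nu\ge0$, Eq.~\eqref{phi} gives
\begin{equation}
\int\big[f'^2+\nu^2f^2-(\nu+1)(\nu+2)Sf^2\big]=\int\phi_\nu^2\,\big[(f/\phi_\nu)'\big]^2\ge0 .
\label{PT}
\end{equation}
Second, on the whole line the spectrum of $-\partial_x^2+4-6S$ consists of the eigenvalue $0$ with the even eigenfunction $S$, the eigenvalue $3$ with an odd eigenfunction, and $[4,\infty)$ \cite{LL}. Hence $L_1,L_2\ge k^2$.

For a square-integrable solution of Eqs.~\eqref{BdG} and \eqref{bc},
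\begin{equation}
\langle\psi_1,L_1\psi_1\rangle\langle\psi_2,L_2\psi_2\rangle=E^2|\langle\psi_1,\psi_2\rangle|^2 .
\label{product}
\end{equation}
Thus $E$ is real and $|E|\ge k^2$. By the symmetry $(E,\psi_2)\to(-E,-\psi_2)$ we may take $E>0$.

\emph{Existence.} The bottom $\lambda(E)$ of the spectrum of $H_E$ is continuous and concave, because $Q_E=Q_0-2E\langle\psi_1,\psi_2\rangle$. We have $\lambda(0)>0$. At $E=E_b$, the choice $f=\phi_\nu$, $g=0$ gives
\[
Q_E=-\nu^2\|\phi_\nu\|^2+[(\nu+1)(\nu+2)-4+2\tau]\int S\phi_\nu^2 ,
\]
which is negative for small $\nu>0$ since $\tau<1$. So $\lambda$ has a single zero $E_\gamma$ in $(0,E_b)$, and is positive before it and negative after it. At $E_\gamma$ the value $0$ lies below the essential spectrum and is an eigenvalue.

\emph{Uniqueness below the continuum.} If $\int S\psi_1=0$, then $\langle\psi_1,L_1\psi_1\rangle\ge(k^2+4)\|\psi_1\|^2$. Together with $L_2\ge k^2$ this gives $Q_E\ge\alpha^2\|\Psi\|^2$ on a subspace of codimension one. For $E<E_b$, therefore, $H_E$ has at most one nonpositive eigenvalue, counted with multiplicity. A mode exists only where $\lambda(E)=0$, and it is simple.

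\emph{No modes in the continuum.} For $E\ge E_b$ we have $\alpha^2\le0$. Since $S$ decays exponentially, the square-integrable solutions are the multiples of the one that behaves as $e^{-\beta x}$ \cite{CL}. Reverse the sign of $\psi_2$, so that $M$ becomes a matrix $M_+$ with positive entries and spectral radius $\beta^2$. By Eq.~\eqref{phi}, that solution is $\sum_{n\ge0}w_n\phi_{\beta+2n}$, where $w_0$ is the positive eigenvector of $M_+$ and
\[
w_n=(\nu^2-M_+)^{-1}[\nu(\nu-1)-D]\,w_{n-1},\qquad \nu=\beta+2n>4 .
\]
The matrix on the right tends to the identity, so the series converges for $x>0$. The Neumann series shows that $(\nu^2-M_+)^{-1}-\nu^{-2}$ has nonnegative entries. Hence $w_n\ge(1-\nu^{-1}-6\nu^{-2})w_{n-1}$ componentwise, and $w_n\ge Cn^{-1/2}$ with $C>0$. Because
\begin{equation}
T\sum_{n\ge1}(\pi n)^{-1/2}S^n\to1\qquad(x\to0),
\label{Abel}
\end{equation}
we get $\psi_2(0)\neq0$, which violates Eq.~\eqref{bc}.

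We have proved that \emph{for every $k>0$ and $0\le\gamma\le\infty$ there is exactly one bound mode of positive energy, and it lies below the bulk spectrum}. Its energy $E_\gamma$ is the minimum of $Q_0/(2\langle\psi_1,\psi_2\rangle)$ over functions with $\langle\psi_1,\psi_2\rangle>0$. It is therefore nondecreasing in $\gamma$, and increasing, concave and continuous in $k^2$.

\subsection{Minors of the decaying solutions}\label{sec:minors}

For $0\le E<E_b$ there are two independent decaying solutions, $(u_1,v_1)$ and $(u_2,v_2)$, with rates $\alpha$ and $\beta$. Define
\[
p=u_1v_2-u_2v_1,\quad q=u_1'v_2-u_2'v_1,\quad r=u_1v_2'-u_2v_1',\quad s=u_1'v_2'-u_2'v_1',\quad h=\int_x^\infty p ,
\]
normalized so that $p\simeq S^{\sigma/2}$ as $x\to\infty$. Some combination of the two solutions satisfies Eq.~\eqref{bc} if and only if
\begin{equation}
q(0)=\gamma\,p(0),
\label{quant}
\end{equation}
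which means $p(0)=0$ for the rigid wall.

Differentiation shows that $u_1u_2'-u_2u_1'=Eh$ and $v_1v_2'-v_2v_1'=-Eh$. Equation~\eqref{BdG} then yields the closed system
\begin{equation}
p'=q+r,\quad q'=V_1p+s,\quad r'=V_2p+s,\quad s'=V_2q+V_1r+2E^2h,\quad h'=-p .
\label{five}
\end{equation}
Write it as $Y'=(K_0+SK_1)Y$ for $Y=(p,q,r,s,h)$. The constant matrix $K_0$ has the eigenvalues $0,\pm\eta,\pm\sigma$. Since $\sigma>\eta$, the solution that decays as $e^{-\sigma x}$ is unique up to a factor.

In the variable $z=(1-T)/2$ this solution is $Y=(4z)^{\sigma/2}\sum_nY_nz^n$, where
\begin{equation}
(K_0+\sigma+2n)Y_n=(\sigma+2n-2)Y_{n-1}-4K_1(Y_{n-1}-Y_{n-2}),
\label{zseries}
\end{equation}
with $Y_{-1}=0$ and $Y_0=(1,-\frac\sigma2-\frac2\sigma,-\frac\sigma2+\frac2\sigma,\alpha\beta,\frac1\sigma)$. The only finite singular points of the system are $z=0$ and $z=1$, so the series converges geometrically at the wall, $z=1/2$.

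The matrices $K_0+\sigma+2n$, $n\ge1$, remain invertible for complex $(\alpha,\theta)$ near $(0,0)$, where $k^2=\alpha^2+\theta$, $E^2=4\theta+\theta^2$ and $\beta^2=4+\alpha^2+2\theta$. Thus $p(0)$ and $q(0)$ are analytic functions of $(\alpha,\theta)$ near the origin.

\section{Asymptotic solutions}

\subsection{Large wavelengths}\label{sec:long}

A mode has $0<\alpha<k$ and $0<\theta<k^2$, so for small $k$ we need only the Taylor expansions of
\[
F(\alpha,\theta)=2^{2-\sigma}p(0),\qquad G(\alpha,\theta)=2^{2-\sigma}q(0).
\]
Their first terms are fixed by two curves on which Eq.~\eqref{BdG} has known elementary solutions.

On $\theta=0$, that is $E=0$, the solutions are $\psi_1=e^{-\beta x}[(\beta^2-1)/3+\beta T+T^2]$ and $\psi_2=e^{-\alpha x}(T+\alpha)$ \cite{PF}. They give
\begin{equation}
F(\alpha,0)=\frac{4\alpha(\beta-1)}{(\alpha+1)(\beta+2)},\qquad
G(\alpha,0)=-\frac{4\alpha^3\beta}{(\alpha+1)(\beta+1)(\beta+2)} .
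\end{equation}
On $\theta=-\alpha^2$, that is $k=0$ and $E^2=-\alpha^2\beta^2$, they are the squared Jost solutions \cite{Chen}
\[
\Psi=e^{-\nu x}\big(\nu S-\nu^2(T+\nu/2),\;E(T+\nu/2)\big),\qquad \nu=\alpha,\beta ,
\]
which give
\begin{equation}
F(\alpha,-\alpha^2)=\frac{4\alpha\beta}{(\alpha+2)(\beta+2)},\qquad
G(\alpha,-\alpha^2)=-\frac{4\alpha^2\beta^2}{\sigma(\alpha+2)(\beta+2)} .
\end{equation}
On both curves $\beta=2+O(\alpha^2)$. The difference quotient between them equals the $\theta$ derivative at $\theta=0$ up to $O(\alpha^2)$. Hence
\begin{align}
F&=\alpha-\tfrac12\theta+O(\alpha^2,\alpha\theta,\theta^2),\\
G&=\theta(1-\tfrac53\alpha)-\tfrac23\alpha^3(1-\alpha)+O(\alpha^5,\alpha^2\theta,\theta^2).
\end{align}

For the ripplon, $G=0$ gives $\theta=\frac23\alpha^3[1+\frac23\alpha+O(\alpha^2)]$ and $\alpha=k-k^2/3+O(k^3)$. We obtain the capillary law of Ref.~\cite{Pikhitsa92} with its first correction,
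\begin{equation}
\varepsilon_r^2=\tfrac23k^3\big[1-\tfrac13k+O(k^2)\big].
\end{equation}

For fixed $0<\gamma\le\infty$, apply the implicit function theorem to $F=G/\gamma$. It shows that $\alpha$ is analytic in $k^2$, with
\begin{equation}
\alpha=\Big(\frac12+\frac1\gamma\Big)k^2+O(k^4),\qquad
\varepsilon=k-\frac12\Big(\frac1\gamma+\frac1{\gamma^2}\Big)k^3+O(k^5).
\label{elastic}
\end{equation}
Every wall of finite stiffness thus carries subsonic waves. For the rigid wall the cubic term vanishes, as found in Ref.~\cite{Pikhitsa92}. We obtain the $k^5$ term in Sec.~\ref{sec:phonon}.

\subsection{Small wavelengths}

From $E\ge k^2$ we get $\alpha^2<2$. Hence, as $k\to\infty$,
\[
\tau=2/k^2+O(k^{-4}),\qquad \beta^2=2k^2+O(1),\qquad \delta\varepsilon=\alpha^2/2+O(k^{-4}).
\]
The limiting problem is $-\partial_x^2-4S$ with $f(0)=0$. Its ground state is $f_\infty=\phi_{\alpha_\infty}$, where $\alpha_\infty=(\sqrt{17}-3)/2$, and $\Delta=\alpha_\infty^2/2$ \cite{PF}. To find the corrections we use that, at the mode energy, $Q_E\ge0$ with equality on the mode.

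For the rigid wall, drop $g'^2$ in Eq.~\eqref{Q}, use $(4+2\tau)S\le6$, and complete the square in $g$. This gives
\[
Q_E\ge\int\Big[f'^2+\alpha^2f^2-(4-2\tau)Sf^2-\frac{4S^2f^2}{\beta^2-6}\Big].
\]
Evaluating this on the mode and applying first-order perturbation theory to the scalar operator, we find $\alpha^2\le\alpha_\infty^2-2k^{-2}\langle2S-S^2\rangle+O(k^{-4})$, with the average taken in $f_\infty$. The trial function $f=f_\infty$, $g=2Sf_\infty/\beta^2$ gives the reverse inequality. With Eq.~\eqref{moments},
\begin{equation}
\delta\varepsilon_p=\Delta-\frac{30\sqrt{17}-34}{221\,k^2}+O(k^{-4})\simeq0.158-\frac{0.406}{k^2}.
\end{equation}

For finite $\gamma$, the condition $\psi_2(0)=0$ implies $g(0)^2=\frac{1+\tau}{1-\tau}f(0)^2$ and $\psi_1(0)^2=\frac{2}{1-\tau}f(0)^2$. Put $g=g(0)e^{-\beta x}+\tilde g$, so that
\[
\int(g'^2+\beta^2g^2)=\beta g(0)^2+\int(\tilde g'^2+\beta^2\tilde g^2).
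\]
Since $|f(x)|\le|f(0)|+\sqrt x\,\|f'\|$, the terms of Eq.~\eqref{Q} containing $Sg$ are bounded in modulus, for large $k$, by
\[
\beta^2\|\tilde g\|^2+C\big[\beta^{-2}(\|f\|^2+\|f'\|^2)+\beta^{-1}f(0)^2\big].
\]
The infimum of $Q_E$ over $\tilde g$ is therefore
\[
\int(f'^2+\alpha^2f^2-4Sf^2)+\tilde\gamma f(0)^2,\qquad \tilde\gamma=\sqrt2\,k+2\gamma,
\]
up to an error $O(k^{-2})[\|f\|^2+\|f'\|^2+\tilde\gamma f(0)^2]$. Up to $O(k^{-2})$, then, $-\alpha^2$ equals the lowest eigenvalue $-\nu^2$ of $-\partial_x^2-4S$ with $f'(0)=\tilde\gamma f(0)$.

Normalize the corresponding eigenfunction by $f'(0)=1$. It depends analytically on $1/\tilde\gamma$ and tends to $f_\infty$, and Green's identity gives $(\nu^2-\alpha_\infty^2)\int ff_\infty=1/\tilde\gamma$. Hence
\begin{equation}
\delta\varepsilon=\Delta+\frac{W}{\sqrt2\,k+2\gamma}+O(k^{-2}),\qquad W=\frac1{B(\frac32,\alpha_\infty)}\simeq0.732 .
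\end{equation}
Since $\delta\varepsilon\to0$ as $k\to0$, the ripplon binding energy has its maximum at a finite $k$, and that maximum exceeds $\Delta$.

\section{Exact solution of the full BdGE}

We now solve Eq.~\eqref{five} at arbitrary $k$. Let $d=q-r$ and $V=V_1+V_2=2k^2+4-8S$. Then $p''=Vp+2s$, and eliminating $s$ leaves
\begin{equation}
p'''-2Vp'-V'p+4T^2d-4E^2h=0,\qquad d'=4T^2p,\qquad h'=-p .
\label{third}
\end{equation}
For $p=\phi_\nu$ both integrations are elementary:
\begin{equation}
h=\frac{S^{\nu/2}}{\nu},\qquad d=4S^{\nu/2}\Big(\frac{S}{\nu+2}-\frac1\nu\Big).
\label{hd}
\end{equation}
By Eq.~\eqref{phi}, the left side of the first equation in \eqref{third} is then $S^{\nu/2}$ times
\begin{align*}
&-\frac{(\nu^2-\sigma^2)(\nu^2-\eta^2)}{\nu}
+(\nu+1)\Big[2\nu(\nu+2)+\frac{32}{\nu(\nu+2)}-4k^2-20\Big]S\\
&\qquad-\frac{[(\nu+2)^2-1][(\nu+2)^2-16]}{\nu+2}\,S^2 .
\end{align*}
Only three powers of $S$ occur. We therefore define
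\begin{gather}
\nu_n=\sigma+2n,\qquad N_n=\nu_n(\nu_n+2),\qquad b_n=2N_n+\frac{32}{N_n}-4k^2-20,\label{bn}\\
X_n=\frac{(\nu_n^2-\sigma^2)(\nu_n^2-\eta^2)}{\nu_n},\qquad Z_n=\frac{(\nu_n^2-1)(\nu_n^2-16)}{\nu_n},
\end{gather}
and find that Eq.~\eqref{third} is solved by
\begin{equation}
p=\sum_{n\ge0}p_n\phi_{\nu_n},\qquad X_{n+1}p_{n+1}=(\nu_n+1)b_np_n-Z_np_{n-1},\qquad p_0=1,\quad p_{-1}=0 .
\label{rec}
\end{equation}
Since $\sigma>2$ and $\sigma>\eta$, both $X_n$ and $Z_n$ are positive for $n\ge1$, and the recurrence never breaks down.

To make it symmetric, put $p_n=\rho_ny_n$ with $\rho_0=1$ and $\rho_n/\rho_{n-1}=\{(\nu_n-1)Z_n/[(\nu_n+1)X_n]\}^{1/2}$. Then
\begin{equation}
(Jy)_n\equiv b_ny_n-\sqrt{a_n}\,y_{n-1}-\sqrt{a_{n+1}}\,y_{n+1}=0,\qquad
a_n=(\nu_n^2-\sigma^2)(\nu_n^2-\eta^2)\Big(1-\frac{16}{\nu_n^2}\Big).
\label{J}
\end{equation}
The Appendix shows that $\sqrt n\,\rho_n$ has a positive limit and that $y_n$ has a finite limit $y_\infty$. The series \eqref{rec} thus converges for all $x>0$. It decays as $e^{-\sigma x}$, so by the uniqueness noted in Sec.~\ref{sec:minors} it is the minor $p$. Equation~\eqref{Abel} gives its value at the wall,
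\begin{equation}
p(0)=\lim_{n\to\infty}\sqrt{\pi n}\;p_n .
\label{p0}
\end{equation}

\subsection{Surface phonons}\label{sec:phonon}

The rigid-wall condition $p(0)=0$ is equivalent to $y_\infty=0$. By the Appendix, the rows $n\ge1$ of Eq.~\eqref{J} have exactly one solution with this property, up to a factor. It is the minimal solution: it falls off as $1/n$, whereas all others tend to nonzero constants.

Pincherle's theorem \cite{Gautschi} states that the continued fraction $a_1/(b_1-a_2/(b_2-\cdots))$ converges if and only if these rows have a minimal solution with $y_0\ne0$, and that its value is then $\sqrt{a_1}\,y_1/y_0$. The row $n=0$ reads $b_0y_0=\sqrt{a_1}\,y_1$. Hence \emph{for every $k>0$ the surface phonon energy is the unique root in $0<\varepsilon<\varepsilon_b$ of}
\begin{equation}
b_0=\cfrac{a_1}{b_1-\cfrac{a_2}{b_2-\cfrac{a_3}{b_3-\cdots}}}\;,
\label{CF}
\end{equation}
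where $b_n$ and $a_n$ are given by Eqs.~\eqref{bn} and \eqref{J}, with
\[
\sigma^2=2k^2+4+4\sqrt{\varepsilon_b^2-\varepsilon^2},\qquad \eta^2=2k^2+4-4\sqrt{\varepsilon_b^2-\varepsilon^2}.
\]

To draw consequences from Eq.~\eqref{CF}, we factor $a_n$ in the way familiar from the recurrence of the Wilson polynomials \cite{Wilson}. Let $\Pi(u)=(u+\sigma)(u-\eta)(u+1)(u-4)$ and
\begin{equation}
A_n=\frac{\Pi(\nu_n+2)}{(\nu_n+1)(\nu_n+2)},\qquad C_n=\frac{\Pi(-\nu_n)}{\nu_n(\nu_n+1)} .
\end{equation}
Then $a_n=A_{n-1}C_n$ and $C_0=0$, and all other $A_n$ and $C_n$ are positive. Writing $\Pi=u^4+c_1u^3+c_2u^2+c_3u+c_4$, one finds $A_n+C_n=2N_n+8+4c_1+2c_2+2c_4/N_n$. Here $c_1=2\alpha-3$, $2c_2=c_1^2-4k^2-25$ and $c_4=8\Omega$. Therefore
\begin{equation}
b_n=A_n+C_n+U_n,\qquad U_n=4\alpha(1-\alpha)-\frac{16\,\theta}{N_n}.
\label{U}
\end{equation}

\emph{Critical velocity.} On the mode, $y_n=O(1/n)$ and $y_{n+1}-y_n=O(1/n^2)$. Summing $y_n(Jy)_n$ by parts up to $n=N$ leaves a boundary term $O(1/N)$, so
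\begin{equation}
\sum_{n\ge0}\big(\sqrt{A_n}\,y_n-\sqrt{C_{n+1}}\,y_{n+1}\big)^2+\sum_{n\ge0}U_ny_n^2=0 .
\end{equation}
As $U_n$ increases with $n$, there is no mode where $U_0>0$. On the sound line $\varepsilon=k$, put $t=\sqrt{1+k^2}$. Then $\alpha=t-1$ and $\sigma=\Omega=2t$, and
\[
U_0=\frac{4(t-1)^2(1-k^2)}{t(t+1)} .
\]
So the branch does not meet the sound line for $0<k<1$. For $k\ge1$ we use Eq.~\eqref{product}. At a rigid wall $L_1\ge k^2+3$, and Eq.~\eqref{PT} with $\nu=0$ gives $\langle\psi_2,L_2\psi_2\rangle>k^2\|\psi_2\|^2$. Hence $E_p^2>k^2(k^2+3)\ge4k^2$. By continuity in $k$,
\begin{equation}
\varepsilon_p(k)>k\qquad\text{for all }k>0 .
\label{Landau}
\end{equation}
The continuum also lies above the sound line, and $\varepsilon_p/k\to1$ as $k\to0$. \emph{The Landau critical velocity for flow along a rigid wall is thus exactly $c$.} By Sec.~\ref{sec:long}, it is smaller for every finite $\gamma$.

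\emph{The $k^5$ term.} The sequence $\chi_0=1$, $\chi_n=\prod_{j=1}^n(A_{j-1}/C_j)^{1/2}$ satisfies $(J\chi)_n=U_n\chi_n$. It has $\chi_n=O(n^{\alpha-1})$ and $\chi_{n+1}-\chi_n=O(n^{\alpha-2})$. For $\alpha<1$, summing $\chi_n(Jy)_n$ by parts therefore gives $\sum U_n\chi_ny_n=0$, that is
\begin{equation}
\alpha(1-\alpha)\sum_{n\ge0}\chi_ny_n=4\theta\sum_{n\ge0}\frac{\chi_ny_n}{N_n}.
\label{sumrule}
\end{equation}
For small $k$ the Appendix gives
\begin{equation}
\sum_n\chi_ny_n=1+\frac56k^2+O(k^4),\qquad
\sum_n\frac{\chi_ny_n}{N_n}=\frac18\Big[1+\Big(\frac12-\frac{\pi^2}9\Big)k^2\Big]+O(k^4).
\label{sums}
\end{equation}
With $\theta=k^2-\alpha^2$ and $\varepsilon^2=\theta+\theta^2/4$ we obtain
\begin{equation}
\alpha=\frac{k^2}2-\Big(\frac1{24}+\frac{\pi^2}{18}\Big)k^4+O(k^6),\qquad
\varepsilon_p=k+\frac{2\pi^2-3}{72}\,k^5+O(k^7).
\label{k5}
\end{equation}
By the Newton-Puiseux theorem, a power series that solves a nontrivial polynomial equation with algebraic coefficients has algebraic coefficients itself. Since $\pi^2$ is transcendental, \emph{no such equation in $k$ and $\varepsilon$ can describe the surface phonon exactly}.

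\subsection{Ripplons}

The same sequence $p_n$ solves the problem for a flexible wall. From $2q=p'+d$ and Eqs.~\eqref{phi} and \eqref{hd},
\[
-2q=\sum_{n\ge0}\Big[\Big(\nu_n+\frac4{\nu_n}\Big)(p_n-p_{n-1})+p_{n-1}\Big]S^{\nu_n/2}.
\]
The bracket is $O(n^{-3/2})$, as shown in the Appendix, so the series converges absolutely up to $x=0$. We insert it and Eq.~\eqref{p0} in Eq.~\eqref{quant}. \emph{For every $k>0$ and $0\le\gamma<\infty$, the energy of the bound mode is the unique root in $0<\varepsilon<\varepsilon_b$ of}
\begin{equation}
\sum_{n\ge0}\Big[\Big(\nu_n+\frac4{\nu_n}\Big)(p_n-p_{n-1})+p_{n-1}\Big]+2\gamma\lim_{n\to\infty}\sqrt{\pi n}\;p_n=0 .
\label{ripplon}
\end{equation}
For the ripplon only the sum remains. Equations~\eqref{CF} and \eqref{ripplon} converge as powers of the truncation order. When many digits are wanted, Eq.~\eqref{zseries} gives the same $p(0)$ and $q(0)$ with geometric convergence.

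\subsection{Comparison to the algebraic dispersion relation}\label{sec:compare}

Reference~\cite{PF} substitutes $\Psi=S^{\hat\alpha/2}\Phi$ with a scalar exponent, and afterwards replaces the exponent by the matrix $\hat\alpha=M^{1/2}$. With a matrix exponent, however, the equation for $\Phi$ contains $S^{-\hat\alpha/2}DS^{\hat\alpha/2}$ in place of $D$. These differ whenever $E\neq0$, because $M$ and $D$ then do not commute. Both the phonon and the ripplon relations of Ref.~\cite{PF} rest on this step.

The phonon relation, Eq.~(32) there, is $\det[(\hat\alpha+1)(\hat\alpha+2)-D]=0$. In the basis $e_\alpha,e_\beta$ it reads
\begin{equation}
\Lambda_\alpha\Lambda_\beta=4(1-\tau^2),\qquad
\Lambda_\alpha=(\alpha+1)(\alpha+2)-4+2\tau,\quad \Lambda_\beta=(\beta+1)(\beta+2)-4-2\tau>0 .
\label{alg}
\end{equation}
To see what this equation does describe, apply Eq.~\eqref{PT} to $f$ and $g$ separately. For the rigid wall,
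\[
Q_E\ge\int S\big[\Lambda_\alpha f^2-4\sqrt{1-\tau^2}\,fg+\Lambda_\beta g^2\big].
\]
Suppose that $0<E<E_b$ and $\Lambda_\alpha\Lambda_\beta\ge4(1-\tau^2)$, so that the right side is nonnegative. Then $Q_E=0$ requires $f\propto\phi_\alpha$ and $g\propto\phi_\beta$, and also that $g$ be a nonzero multiple of $f$. Since $\alpha\neq\beta$, this forces $\Psi=0$. So $H_E$ has no nonpositive eigenvalue, and $E<E_p$. \emph{At every $k>0$, each root of Eq.~\eqref{alg} in $(0,E_b)$ lies strictly below the true energy.}

The error appears already in the leading term of the binding energy. For small $k$ we have $\Lambda_\alpha\simeq3\alpha-\theta$, $\Lambda_\beta\simeq6$ and $1-\tau^2\simeq\theta$. Equation~\eqref{alg} thus gives $\alpha\simeq5k^2/9$, and not the correct $k^2/2$ ascribed to it in Ref.~\cite{PF}. Since $\delta\varepsilon\simeq\alpha^2/(2k)$, the binding energy comes out too large by the factor $100/81$. The resulting branch, $\varepsilon\simeq k-19k^3/648$, would be subsonic, contrary to Eq.~\eqref{Landau}.

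An algebraic bound in the opposite direction follows from the trial space $f\propto\phi_\alpha$, $g\propto\phi_{\alpha+2}$. By Eqs.~\eqref{phi} and \eqref{moments}, the determinant of $Q_E$ on this space has the sign of $\Lambda_\alpha\tilde\Lambda-4(1-\tau^2)R_1(\alpha)$, where
\[
\tilde\Lambda=\beta^2-(\alpha+2)^2+R_2(\alpha)\big[(\alpha+3)(\alpha+4)-4-2\tau\big]
\]
is positive by Eq.~\eqref{PT}. A negative determinant implies $E>E_p$. On the true branch, therefore,
\begin{equation}
\frac{4(1-\tau^2)R_1(\alpha)}{\tilde\Lambda}\le\Lambda_\alpha<\frac{4(1-\tau^2)}{\Lambda_\beta}\qquad\text{for all }k>0 .
\label{bounds}
\end{equation}

Finally, $\Lambda_\beta\ge\beta^2\ge4/\tau$, so the right inequality gives
\[
\alpha(\alpha+3)<(1-\tau)(2+\tau+\tau^2)\le2\zeta^2,\qquad \zeta=\sqrt{1-\tau^2}=E/\Omega<1 .
\]
Since $\alpha_\infty(\alpha_\infty+3)=2$, it follows that $\alpha<\zeta\alpha_\infty$. Moreover $2\,\delta\varepsilon=\int_\Omega^{\Omega+\alpha^2}u\,du/\sqrt{u^2-4}\le\alpha^2/\zeta$. Hence
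\begin{equation}
0<\delta\varepsilon_p<\frac{\varepsilon_p}{\sqrt{1+\varepsilon_p^2}}\,\Delta<\Delta\qquad\text{for all }k>0 .
\end{equation}

\section{Conclusion}

The bound spectrum of a condensate at a hard wall is determined by the single recurrence \eqref{rec}. Each wall binds one branch, given exactly by Eq.~\eqref{CF} or Eq.~\eqref{ripplon}. These are infinite expansions. For the rigid wall, Eq.~\eqref{k5} rules out a polynomial relation with algebraic coefficients, although it does not exclude a closed form in special functions. The constant $\Delta$ is the supremum of the binding energy for the rigid wall only.

Reference~\cite{PF} compared the rigid-wall branch at $k^2\simeq2$ with the binding energy of $0.15$~meV measured for helium II in nanopores \cite{Prisk}. That comparison survives the correction. At $k^2=2$ the left inequality in Eq.~\eqref{bounds} fails for $\alpha=0.340$, where its two sides are $0.170$ and $0.165$. The right one fails for $\alpha=0.355$, where its two sides are $0.224$ and $0.221$. The true $\alpha$ lies between these values, so $0.067<\delta\varepsilon_p<0.074$, or about $0.15$ to $0.16$~meV for $mc^2\simeq2.2$~meV. The contact model has no roton minimum, so for helium this remains an estimate. Box-trapped atomic gases, for which the GPE is quantitative, offer a more direct test.

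\appendix*
\section{The recurrence at large order and at small wavenumber}

\emph{Large order.} From the definitions,
\[
\sqrt{a_n}=\nu_n^2-2k^2-12+O(n^{-2}),\qquad \rho_n/\rho_{n-1}=1-1/\nu_n+O(n^{-2}).
\]
The second relation shows that $\sqrt n\,\rho_n$ has a positive limit. The first shows that $\omega_n\equiv b_n-\sqrt{a_n}-\sqrt{a_{n+1}}=O(n^{-2})$. With $j_n=\sqrt{a_n}\,(y_n-y_{n-1})$, the rows $n\ge1$ of Eq.~\eqref{J} become
\begin{equation}
j_{n+1}=j_n+\omega_ny_n,\qquad y_{n+1}=y_n+j_{n+1}/\sqrt{a_{n+1}} .
\label{transfer}
\end{equation}
Each step is a matrix of unit determinant that differs from the identity by $O(n^{-2})$. The infinite product therefore converges to an invertible matrix, and the solutions correspond one-to-one to their limits $(y_\infty,j_\infty)$.

In particular $y_n-y_{n-1}=O(n^{-2})$ for every solution. A nonzero solution with $y_\infty=0$ has $j_\infty\neq0$ and $y_n\simeq-j_\infty/(4n)$, so it is minimal. We also get $p_n-p_{n-1}=-p_{n-1}/\nu_n+O(n^{-5/2})$, which shows that the terms of Eq.~\eqref{ripplon} are $O(n^{-3/2})$.

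\emph{Small wavenumber.} On the rigid-wall branch, Eq.~\eqref{elastic} gives $\sigma=2+k^2+O(k^4)$ and $\eta=2+O(k^2)$. The coefficient $a_1$ equals $\sigma-2$ times a nonvanishing analytic function of $(\alpha,\theta)$. For $n\ge1$ put $\bar y_n=y_n/\sqrt{a_1}$ and $\bar\chi_n=\chi_n/\sqrt{a_1}$.

The sequence $\bar y$ is the minimal solution of the rows $n\ge2$, normalized by $b_1\bar y_1-\sqrt{a_2}\,\bar y_2=1$. These rows are analytic in $(\alpha,\theta)$ near the origin, and the estimates above hold uniformly in a complex neighborhood of it. The minimal solution with $j_\infty=1$ and its parameter derivatives are therefore uniformly $O(1/n)$.

At the origin $U_n=0$. There $\bar\chi$ solves the same rows, decays as $1/n$, and has the same normalization, so it coincides with $\bar y$. Call this common sequence $\bar\chi^{(0)}$. It follows that $\bar y_n=\bar\chi_n^{(0)}+O(k^2/n)$, while the product formula for $\chi_n$ gives $\bar\chi_n=\bar\chi_n^{(0)}+O(k^2n^{-1/2})$.

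At $\sigma=\eta=2$,
\[
\frac{A_{n-1}}{C_n}=\frac{(\nu_n+1)^2(\nu_n-4)}{(\nu_n-1)^2(\nu_n+4)} .
\]
We take the product of these ratios, keeping the small factor $\nu_1-4=\sigma-2$ and setting $\nu_n=2n+2$ elsewhere. This gives
\begin{equation}
\chi_ny_n=\frac{k^2(2n+3)^2}{3n(n+1)(n+2)(n+3)}+O(k^4n^{-3/2}),\qquad n\ge1 .
\end{equation}
With $\ell=n(n+3)$ we have $(2n+3)^2=4\ell+9$ and $(n+1)(n+2)=\ell+2$. The sums over $n\ge1$ of $1/\ell$, $1/(\ell+2)$ and $1/(\ell+2)^2$ are $11/18$, $1/2$ and $\pi^2/3-13/4$. Partial fractions then give
\[
\sum_{n\ge1}\frac{4\ell+9}{\ell(\ell+2)}=\frac52,\qquad
\sum_{n\ge1}\frac{4\ell+9}{\ell(\ell+2)^2}=\frac{15}8-\frac{\pi^2}6 .
\]
Together with $\chi_0y_0=1$, $N_0=8+6k^2+O(k^4)$ and $N_n=4(\ell+2)[1+O(k^2)]$, these yield Eq.~\eqref{sums}.

\end{document}
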